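\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,tikz,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Sk}{\operatorname{Sk}_q(\Sigma_{0,n+1})}
\newcommand{\AW}[1]{\operatorname{AW}(#1)}
\newcommand{\Uq}{\mathcal{U}_q(\mathfrak{sl}_2)}
\newcommand{\Uh}{\widehat{\mathcal{U}}}
\newcommand{\trq}{\operatorname{tr}_q}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\cl}{cl}
\newcommand{\skein}[1]{\tikz[baseline=-0.6ex,scale=0.3,thick]{#1}}

\title{A State Sum for Higher Rank Askey--Wilson Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
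We give a short, elementary proof of the theorem of Cooke and Lacabanne which identifies the Kauffman bracket skein algebra of the $(n+1)$-punctured sphere with the Askey--Wilson algebra $\AW{n}\subset\Uq^{\otimes n}$. The isomorphism is written down directly as a state sum built from two triangular $2\times2$ matrices. It is injective because a multicurve can be read off from the leading Poincar\'e--Birkhoff--Witt monomial of its image. The proof works over every field and for every $q$ with $q^2\neq1$, including roots of unity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to prove by a direct calculation that there is an isomorphism
\[
\Sk\xrightarrow{\ \sim\ }\AW{n}.
\]
On the left is the Kauffman bracket skein algebra. It is spanned by the framed links in the thickened $(n+1)$-punctured sphere, modulo isotopy and the relations
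\begin{equation}\label{eq:skein}
\skein{\draw (-1,1)--(1,-1); \draw (-1,-1)--(-0.25,-0.25); \draw (0.25,0.25)--(1,1);}
= q^{\frac12}\;
\skein{\draw (-1,1) to[out=-45,in=-135] (1,1); \draw (-1,-1) to[out=45,in=135] (1,-1);}
+ q^{-\frac12}\;
\skein{\draw (-1,1) to[out=-45,in=45] (-1,-1); \draw (1,1) to[out=-135,in=135] (1,-1);}\,,
\qquad\qquad
\skein{\draw (0,0) circle (0.9);}=-q-q^{-1}.
\end{equation}

On the right is a higher rank version of the algebra which Zhedanov attached to the Askey--Wilson polynomials \cite{Zhe}. Following Huang's work on three tensor factors \cite{Hua}, it was defined by Post and Walter for $n=4$ \cite{PW} and by De Bie, De Clercq and van de Vijver in general \cite{DDV,DC}. It is the subalgebra of $\Uq^{\otimes n}$ generated by certain Casimir elements $\Lambda_A$, indexed by the non-empty subsets $A$ of $\{1,\dots,n\}$. The history of the case $n=3$ is surveyed in \cite{CFG}.

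\subsection*{The Isomorphism}
Let $R$ be a field containing a non-zero element $q^{1/2}$ with $q^2\neq1$. Put one puncture at infinity and the others in a row. Write $s_A$ for the simple closed curve which encloses the punctures in $A$ and passes below the rest.

\begin{thm}\label{thm:main}
For every $n\geq1$, the assignment $s_A\mapsto-\Lambda_A$ extends to an isomorphism of $R$-algebras $\Sk\to\AW{n}$.
\end{thm}

For $R=\mathbb{C}(q^{1/4})$ this is the main theorem of Cooke and Lacabanne \cite[Theorem~1.1]{CL}; conventions are compared in Remark~\ref{rmk:conventions}. Their proof embeds $\Sk$ in a stated skein algebra. This is a braided tensor power of the reflection equation algebra by a theorem of Costantino and L\^e \cite{CoLe}. The Rosso isomorphism then leads to the locally finite part of $\Uq$, and the quasi-$R$-matrix is used to unbraid the tensor product.

We use none of these algebras or maps. Instead we cut the plane along a vertical line through each puncture. A strand receives an upper triangular matrix $P$ when it passes above a puncture, and a lower triangular matrix $Q$ when it passes below. Contracting indices gives a map $\Phi$ on the skein algebra. A few identities between $2\times2$ and $4\times4$ matrices show that $\Phi$ is an algebra morphism with $\Phi(s_A)=-\Lambda_A$.

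\subsection*{Injectivity and Leading Monomials}
The entries of $P$ and $Q$ are $k^{\pm1}=K^{\pm1/2}$ and rescaled Chevalley generators $e$ and $f$. We give $k$ degree $2$, and $e$ and $f$ degree $3$. The degree of a term of the state sum then splits into independent contributions from the arcs of the curve, so it can be maximised one arc at a time. This gives the following result, which replaces all the injectivity theorems in the earlier proof.

\begin{thm}\label{thm:leading}
Let $D$ be a multicurve. The expansion of $\Phi(D)$ in the Poincar\'e--Birkhoff--Witt basis contains exactly one monomial of highest degree, and this monomial determines $D$ up to isotopy.
\end{thm}

The only results we quote are three textbook facts: the Poincar\'e--Birkhoff--Witt (PBW) basis of $\Uq$, the multicurve basis of a skein algebra, and the matrix model for Temperley--Lieb diagrams. Like \cite{CL}, we also need Bullock's theorem that the $s_A$ generate $\Sk$ \cite{Bul}. It is cited there, and for completeness we give a short proof in the appendix.

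\subsection*{Related Constructions}
The ingredients of $\Phi$ are known. The matrices $P$ and $Q$ are the $L$-operators of Faddeev, Reshetikhin and Takhtajan \cite{FRT}. The state sum is a planar form of the Reshetikhin--Turaev invariant \cite{RT}, with the punctures regarded as open strands. For $n=3$, Cramp\'e, Gaboriaud, Vinet and Zaimi described the coaction $\tau_L$ below as a conjugation \cite{CGVZ}, and Cramp\'e, Vinet and Zaimi obtained the $\Lambda_A$ from loops around three strands \cite{CVZ}.

Two other routes lead to embeddings of the skein algebra. Baseilhac and Roche \cite{BR} combine the Wilson loop isomorphism (see also \cite{BFK,Fai}) with Alekseev's embedding of the moduli algebra, and they also treat roots of unity of odd order. Korinman \cite{Kor}, building on Bigelow \cite{Big}, cuts a punctured bigon into once-punctured bigons. This embeds its reduced stated skein algebra in a tensor power of a Drinfeld double, of which the quantum group is a quotient. His construction is the closest to our $\Phi$.

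Proving injectivity by leading terms is the method of Bonahon and Wong for their quantum trace \cite{BW}, and our way of recovering a multicurve from numbers of arcs is a variant of Dynnikov's coordinates \cite{Dyn}. What we add is the leading term calculation in the PBW basis itself, which is what allows the intermediate algebras to be dropped.

\subsection*{Summary of Sections}
\begin{description}
\item[Section~\ref{sec:AW}] We recall $\AW{n}$ and express its generators through $P$ and $Q$.
\item[Section~\ref{sec:skein}] We construct the algebra morphism $\Phi$ and evaluate it on $s_A$.
\item[Section~\ref{sec:leading}] We prove Theorem~\ref{thm:leading} and deduce Theorem~\ref{thm:main}.
\item[Appendix~\ref{app}] We reprove that the curves $s_A$ are generators.
\end{description}

\subsection*{Notation}
We set $\lambda=q-q^{-1}$. If $X$ is a matrix over an algebra, then $X^{(i)}$ is the same matrix with its entries placed in the $i$-th factor of a tensor power of that algebra. The Kronecker product is $(X\boxtimes Y)_{ab,cd}=X_{ac}Y_{bd}$, with the entries multiplied in this order. Double indices are listed as $11,12,21,22$. The quantum trace of a $2\times2$ matrix is $\trq Y=qY_{11}+q^{-1}Y_{22}$.

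\section{Askey--Wilson Algebras}\label{sec:AW}

In this section we recall the definition of $\AW{n}$, in the conventions of \cite[Section~2]{CL}, and carry out all the matrix calculations needed later.

\subsection{The generators}

The algebra $\Uq$ has generators $E,F,K^{\pm1}$ and relations
\[
KE=q^2EK,\qquad KF=q^{-2}FK,\qquad EF-FE=\lambda^{-1}(K-K^{-1}).
\]
The monomials $E^aF^bK^c$ with $a,b\geq0$ and $c\in\mathbb{Z}$ form a basis \cite[Chapter~1]{Jan}. The coproduct is
\[
\Delta(E)=E\otimes K+1\otimes E,\qquad \Delta(F)=F\otimes1+K^{-1}\otimes F,\qquad \Delta(K)=K\otimes K,
\]
and the Casimir element is $\Lambda=\lambda^2EF+q^{-1}K+qK^{-1}$.

Let $W$ be the span of $E$, $FK$, $K$ and $\Lambda$. It satisfies $\Delta(W)\subseteq\Uq\otimes W$. The coaction $\tau_L$ is only needed on $W$, where it is the linear map $W\to\Uq\otimes W$ given by
\begin{equation}\label{eq:tau}
\begin{gathered}
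\tau_L(E)=K\otimes E,\qquad \tau_L(\Lambda)=1\otimes\Lambda,\qquad \tau_L(K)=1\otimes K-q^{-1}\lambda^2FK\otimes E,\\
\tau_L(FK)=K^{-1}\otimes FK-qF\otimes\Lambda+(q^2+1)F\otimes K-q^{-1}\lambda^2F^2K\otimes E.
\end{gathered}
\end{equation}

\begin{defn}
For a non-empty set $A\subseteq\{1,\dots,n\}$ with largest element $m$, put
\[
\Lambda_A=\Big(\big(\id^{\otimes(m-2)}\otimes\alpha_{m-1}\big)\circ\dots\circ(\id\otimes\alpha_2)\circ\alpha_1(\Lambda)\Big)\otimes1^{\otimes(n-m)},
\]
where $\alpha_i=\Delta$ for $i\in A$ and $\alpha_i=\tau_L$ for $i\notin A$. The \emph{Askey--Wilson algebra} $\AW{n}\subseteq\Uq^{\otimes n}$ is the subalgebra which these elements generate.
\end{defn}

\subsection{Two triangular matrices}

Let $\Uh=\Uq\oplus\Uq k$ be the algebra obtained by adjoining a square root $k$ of $K$, with $kE=qEk$, $kF=q^{-1}Fk$ and $\Delta(k)=k\otimes k$. The elements $e=\lambda k^{-1}E$ and $f=-\lambda Fk$ satisfy
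\begin{equation}\label{eq:efk}
ke=qek,\qquad kf=q^{-1}fk,\qquad fe-ef=\lambda(k^2-k^{-2}),
\end{equation}
and the monomials $e^af^bk^c$ form a basis of $\Uh$. Their tensor products form the \emph{PBW basis} of $\Uh^{\otimes n}$. Define
\[
P=\begin{pmatrix}k^{-1}&e\\0&k\end{pmatrix},\qquad
Q=\begin{pmatrix}k&0\\f&k^{-1}\end{pmatrix},\qquad
C=\begin{pmatrix}0&-q\\1&0\end{pmatrix}.
\]
Listing the entries of $C^{-1}$ in a row and those of $C$ in a column gives the vectors
\[
\beta=(0,\,1,\,-q^{-1},\,0),\qquad \gamma=(0,\,-q,\,1,\,0)^T.
\]
Since $\beta\gamma=-q-q^{-1}$, the matrix $\sigma=q^{1/2}I+q^{-1/2}\gamma\beta$ has inverse $q^{-1/2}I+q^{1/2}\gamma\beta$.

\begin{lem}
For $X\in\{P,Q\}$ we have
\begin{gather}
X^{-1}=CX^TC^{-1},\qquad \beta(X\boxtimes X)=\beta,\qquad (X\boxtimes X)\gamma=\gamma,\label{eq:turn}\\
\sigma(P\boxtimes Q)\sigma^{-1}=Q\boxtimes P.\label{eq:exchange}
\end{gather}
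\end{lem}

\begin{proof}
By \eqref{eq:efk}, the matrices
\[
CP^TC^{-1}=\begin{pmatrix}k&-qe\\0&k^{-1}\end{pmatrix},\qquad
CQ^TC^{-1}=\begin{pmatrix}k^{-1}&0\\-q^{-1}f&k\end{pmatrix}
\]
are two-sided inverses of $P$ and $Q$. Hence $X^TC^{-1}X=C^{-1}$ and $XCX^T=C$, which are the other two identities of \eqref{eq:turn}. Next,
\[
q^{1/2}\sigma=\begin{pmatrix}q&0&0&0\\0&0&1&0\\0&1&\lambda&0\\0&0&0&q\end{pmatrix},
\]
so $q^{1/2}\sigma(P\boxtimes Q)$ and $(Q\boxtimes P)q^{1/2}\sigma$ are respectively
\[
\begin{pmatrix}q&0&qek&0\\0&0&k^2&0\\k^{-1}f&k^{-2}&ef+\lambda k^2&ek^{-1}\\0&0&qkf&q\end{pmatrix},\quad
\begin{pmatrix}q&0&ke&0\\0&0&k^2&0\\qfk^{-1}&k^{-2}&fe+\lambda k^{-2}&qk^{-1}e\\0&0&fk&q\end{pmatrix}.
\]
These are equal by \eqref{eq:efk}.
\end{proof}

\subsection{The generators as quantum traces}

\begin{prop}\label{prop:trace}
Let $X_i=P$ for $i\in A$ and $X_i=Q$ for $i\notin A$. Then
\[
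\Lambda_A=\trq\Big(X_1^{(1)}\cdots X_n^{(n)}\,\big(Q^{(n)}\big)^{-1}\cdots\big(Q^{(1)}\big)^{-1}\Big).
\]
\end{prop}

\begin{proof}
The matrix
\[
M=PQ^{-1}=\begin{pmatrix}q^{-1}\Lambda-q^{-2}K&q^{-1}\lambda E\\q^{-2}\lambda FK&K\end{pmatrix}
\]
has entries in $W$, and $\trq M=\Lambda$. We claim that, applying $\Delta$ and $\tau_L$ entrywise,
\begin{equation}\label{eq:M}
\Delta(M)=P^{(1)}M^{(2)}\big(Q^{(1)}\big)^{-1},\qquad \tau_L(M)=Q^{(1)}M^{(2)}\big(Q^{(1)}\big)^{-1}.
\end{equation}
For $x\in\{e,f\}$ we have $\Delta(x)=x\otimes k+k^{-1}\otimes x$. Thus $\Delta(P)=P^{(1)}P^{(2)}$ and $\Delta(Q)=Q^{(1)}Q^{(2)}$, which gives the first identity. The right-hand side of the second has entries
\begin{align*}
11:&\quad 1\otimes M_{11}+q^{-2}\lambda FK\otimes M_{12},\\
12:&\quad K\otimes M_{12},\\
21:&\quad K^{-1}\otimes M_{21}-\lambda F\otimes(M_{11}-M_{22})-q^{-2}\lambda^2F^2K\otimes M_{12},\\
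22:&\quad 1\otimes M_{22}-\lambda FK\otimes M_{12},
\end{align*}
and these agree with \eqref{eq:tau}.

Let $m=\max A$. By \eqref{eq:M}, applying $\alpha_1,\dots,\alpha_{m-1}$ in turn transforms $M$ into
\[
X_1^{(1)}\cdots X_{m-1}^{(m-1)}\,M^{(m)}\,\big(Q^{(m-1)}\big)^{-1}\cdots\big(Q^{(1)}\big)^{-1}.
\]
This is the matrix in the statement, because $M=X_mQ^{-1}$ and the factors with $i>m$ cancel. Now take quantum traces.
\end{proof}

\section{Skein Algebras}\label{sec:skein}

In this section we use $P$ and $Q$ to define an algebra morphism $\Phi\colon\Sk\to\Uh^{\otimes n}$.

\subsection{The skein algebra of the punctured sphere}

We take $\Sigma=\Sigma_{0,n+1}$ to be the plane without the points $p_i=(i,0)$ for $1\leq i\leq n$. Directions in the plane are named by the compass, and the words over and under refer to the thickening $\Sigma\times[0,1]$. In the product $xy$ of $\Sk$, the link $x$ lies over $y$.

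A \emph{multicurve} is a possibly empty union of disjoint, non-contractible simple closed curves in $\Sigma$. The isotopy classes of multicurves form a basis of $\Sk$ \cite{Prz,SW}.

The vertical line $\ell_i$ through $p_i$ is called a \emph{wall}. The puncture divides it into a northern and a southern \emph{ray}. The walls cut the plane into \emph{strips} $S_1,\dots,S_{n+1}$, numbered from west to east, of which the first and last are half-planes.

The curve $s_A$ runs from $S_1$ to $S_{n+1}$, passing north of $p_i$ if $i\in A$ and south of $p_i$ otherwise, and then returns further south; see Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.9,yscale=1.1]
\foreach \i in {1,2,3}{
\draw[dashed] (\i,-1.5)--(\i,1.1) node[above]{$\ell_{\i}$};
\node at (\i,0) {$\bullet$};
\node[below right] at (\i,-1) {\small $Q$};}
\draw[thick,rounded corners=9pt] (0.5,-1)--(0.5,0.5)--(1.5,0.5)--(1.5,-0.45)--(2.5,-0.45)--(2.5,0.5)--(3.5,0.5)--(3.5,-1)--cycle;
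\node[above right] at (1,0.5) {\small $P$};
\node[above right] at (2,-0.45) {\small $Q$};
\node[above right] at (3,0.5) {\small $P$};
\end{tikzpicture}
\caption{The curve $s_{13}$ for $n=3$, with its standard labelling.}
\label{fig}
\end{figure}

\begin{prop}[\cite{Bul}; see Appendix~\ref{app}]\label{prop:generate}
The algebra $\Sk$ is generated by the curves $s_A$.
\end{prop}

\subsection{The state sum}

We first recall the matrix model for Temperley--Lieb diagrams \cite{Kau}. Consider a crossingless diagram in a strip. An arc is \emph{opening} if both its ends are on the eastern wall, \emph{closing} if both are on the western wall, and a \emph{through arc} otherwise.

The diagram defines a scalar matrix $T$. Its rows correspond to choices of an index in $\{1,2\}$ at each western endpoint, and its columns to such choices at the eastern endpoints. Endpoints are always listed from north to south. An entry of $T$ is the product of
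\begin{itemize}
\item $\delta_{ab}$ for each through arc with indices $a,b$;
\item $\beta_{ab}$ for each opening arc and $\gamma_{ab}$ for each closing arc, where $a$ is the index of the northern end and $b$ that of the southern end;
\item $-q-q^{-1}$ for each circle.
\end{itemize}
Placing one diagram north of another gives the Kronecker product of their matrices. Joining diagrams from west to east gives the ordinary product, since a zigzag contributes $CC^{-1}=C^{-1}C=I$ and a circle contributes $\beta\gamma$.

We extend $T$ to diagrams with crossings by the first relation of \eqref{eq:skein}. The crossing drawn there has matrix $\sigma$, and the opposite crossing has matrix $\sigma^{-1}$.

\begin{defn}
A \emph{labelled diagram} is a link diagram $D$ in the plane, transverse to the walls and with no crossing on a wall, together with a label $P$ or $Q$ at each point where it meets a wall. Let $T_i$ be the matrix of $D\cap S_i$, and let $L_i$ be the Kronecker product of the labels on $\ell_i$ from north to south. The \emph{state sum} of $D$ is
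\begin{equation}\label{eq:statesum}
\langle D\rangle=T_1L_1^{(1)}T_2L_2^{(2)}\cdots T_nL_n^{(n)}T_{n+1}\in\Uh^{\otimes n}.
\end{equation}
A diagram on $\Sigma$ carries the \emph{standard labelling}, which is $P$ on northern rays and $Q$ on southern rays.
\end{defn}

When \eqref{eq:statesum} is multiplied out, each term is a scalar times a pure tensor. The $i$-th factor of this tensor is a product of one entry from each label on $\ell_i$, taken from north to south.

\begin{prop}\label{prop:Phi}
The rule $\Phi(D)=\langle D\rangle$, for diagrams on $\Sigma$ with the standard labelling, defines an algebra morphism $\Phi\colon\Sk\to\Uh^{\otimes n}$. It satisfies $\Phi(s_A)=-\Lambda_A$.
\end{prop}

\begin{proof}
\emph{The map is well defined.} A generic isotopy of a crossingless diagram in $\Sigma$ changes the matrices in \eqref{eq:statesum} only when a bend is pushed across a ray. The two ends of the bend are adjacent on the wall and carry the same label. For an opening bend, \eqref{eq:turn} gives
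\[
(I\boxtimes\beta\boxtimes I)L_i=L_i'(I\boxtimes\beta\boxtimes I),
\]
where $L_i'$ omits those two labels. The same holds for a closing bend, with $\gamma$ in place of $\beta$ and the roles of $L_i$ and $L_i'$ exchanged. So the state sum of a crossingless diagram is an isotopy invariant, and we may define a linear map $\Phi$ by $\Phi(D)=\langle D\rangle$ on the basis of multicurves.

This formula then holds for every diagram on $\Sigma$. Indeed, the state sum satisfies the crossing relation by definition. Once the crossings are resolved, an innermost contractible circle can be moved into a strip, where it contributes $-q-q^{-1}$.

\emph{The map is multiplicative.} The empty diagram has state sum $1$. Let $D$ and $D'$ be multicurves. Keeping their labels, translate $D$ north and $D'$ south until the horizontal axis separates them, and call the union $D_0$. A term of $\langle D_0\rangle$ is exactly a term of $\langle D\rangle$ times a term of $\langle D'\rangle$, so $\langle D_0\rangle=\langle D\rangle\langle D'\rangle$. From north to south, the labels on each wall are
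\[
\underbrace{P\cdots P\;Q\cdots Q}_{D}\;\;\underbrace{P\cdots P\;Q\cdots Q}_{D'}.
\]
In a thin neighbourhood of each wall, slide the $Q$-strands of $D$ over the $P$-strands of $D'$ until these two groups have changed places on the wall, with the puncture between them. Call the result $D_1$. Each exchange of two adjacent strands replaces a factor $Q\boxtimes P$ by $\sigma(P\boxtimes Q)\sigma^{-1}$. Hence $\langle D_1\rangle=\langle D_0\rangle$ by \eqref{eq:exchange}.

Now $D_1$ is a diagram on $\Sigma$ with the standard labelling, and it consists of a copy of $D$ lying over a copy of $D'$. Each copy is isotopic in $\Sigma$ to the original, because it has the same number of points on every ray, joined in the same way in every strip. Thus $D_1$ represents $DD'$, and $\Phi(DD')=\Phi(D)\Phi(D')$.

\emph{The image of $s_A$.} With $X_i$ as in Proposition~\ref{prop:trace}, the description of $s_A$ gives
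\[
\Phi(s_A)=\beta\,(X_1\boxtimes Q)^{(1)}\cdots(X_n\boxtimes Q)^{(n)}\,\gamma.
\]
We evaluate this from the right, viewing columns of length four as $2\times2$ matrices, so that $\gamma$ becomes $C$. If the entries of $Y$ commute with those of $X$ and $Q$, then $X\boxtimes Q$ sends $YC$ to $XYCQ^T$. By \eqref{eq:turn} this equals $(XYQ^{-1})C$. Finally, $\beta$ sends $YC$ to $-\trq Y$. Proposition~\ref{prop:trace} therefore gives $\Phi(s_A)=-\Lambda_A$.
\end{proof}

\section{Leading Monomials}\label{sec:leading}

In this section we find the top term of the state sum of a multicurve, and use it to prove that $\Phi$ is injective.

\subsection{The state of highest degree}

Give a word in $e,f,k^{\pm1}$ a degree by setting
\[
\deg e=\deg f=3,\qquad \deg k^{\pm1}=\pm2,
\]
and add degrees over tensor factors. By \eqref{eq:efk}, interchanging two adjacent letters multiplies a word by a power of $q$, up to words in which $ef$ or $fe$ has been replaced by $k^{\pm2}$. Such words have smaller degree and fewer letters $e,f$. By induction on the number of these letters, we obtain the following rule.
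\begin{itemize}
\item[$(*)$] A tensor product of words equals a power of $q$ times the PBW monomial obtained by sorting its letters, plus a linear combination of PBW monomials of smaller degree.
\end{itemize}

Let $D$ be a multicurve, isotoped to meet the walls transversely in as few points as possible. The walls cut $D$ into arcs. No arc has both ends on one ray, since an innermost such arc could be pushed across that ray. So every opening or closing arc joins the two rays of a wall.

Travelling east, a through arc is \emph{rising} if it goes from a southern ray to a northern ray, \emph{falling} if it does the opposite, and \emph{level} otherwise. Let $o_i$, $r_i$, $d_i$ and $h_i$ be the numbers of opening, rising, falling and level arcs in $S_i$, and put
\[
\lm(D)=\bigotimes_{i=1}^n e^{o_i+r_i}f^{o_i+d_i}k^{h_i}.
\]

\begin{prop}\label{prop:top}
The element $\Phi(D)$ equals $\pm q^j\lm(D)$, for some $j\in\mathbb{Z}$, plus a linear combination of PBW monomials of smaller degree.
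\end{prop}

\begin{proof}
A \emph{state} assigns an index in $\{1,2\}$ to both ends of every arc, so that the two indices are equal on a through arc and different on any other arc. There are two possibilities for each arc, and they are chosen independently. Multiplying out \eqref{eq:statesum} gives one term for each state, and its scalar coefficient is a signed power of $q$.

At each point of $D$ on a wall, the arc to the west supplies the row index of the label and the arc to the east supplies the column index. Call an index \emph{high} if it is a $2$ on a northern ray or a $1$ on a southern ray, and \emph{low} otherwise. In these terms $P$ and $Q$ have the same shape:
\[
\begin{array}{c|cc}
&\text{high column}&\text{low column}\\\hline
\text{high row}&k&0\\
\text{low row}&e\text{ (north) or }f\text{ (south)}&k^{-1}
\end{array}
\]
The three non-zero entries have degrees $2$, $2+1$ and $2+1-5$. So if $D$ meets the walls in $N$ points, the term of a state is either zero or a multiple of a tensor product of words of degree
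\begin{equation}\label{eq:weight}
2N+\#\{\text{low row indices}\}-5\,\#\{\text{low column indices}\}.
\end{equation}
We maximise \eqref{eq:weight} over all states, one arc at a time.
\begin{itemize}
\item An opening arc supplies two row indices. They are different and lie on opposite rays, so they are both high or both low. The contributions are $0$ and $2$, so low is better.
\item A closing arc supplies two column indices, again both high or both low. The contributions are $0$ and $-10$, so high is better.
\item A through arc supplies a column index at its western end and a row index at its eastern end. It contributes at least $0$ if the column index is high, and at most $-4$ if it is low.
\end{itemize}
Hence exactly one state attains the maximum. All its column indices are high, so it selects no zero entry.

In this state, each opening arc of $S_i$ contributes one $e$ and one $f$ on $\ell_i$. The row index of a through arc is high if the arc is level and low otherwise. So a level, rising or falling arc of $S_i$ contributes $k$, $e$ or $f$ respectively on $\ell_i$. These are the letters of $\lm(D)$, and $(*)$ completes the proof.
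\end{proof}

\begin{ex}
The curve in Figure~\ref{fig} has an opening arc in $S_1$, a falling and a level arc in $S_2$, and a rising and a level arc in $S_3$. Thus $\lm(s_{13})=ef\otimes fk\otimes ek$.
\end{ex}

\subsection{Proof of the isomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:leading}]
By Proposition~\ref{prop:top}, it remains to recover $D$ from $\lm(D)$. A rising and a falling arc in the same strip would cross, so $r_id_i=0$. Hence $o_i$ is the smaller of the exponents of $e$ and $f$ in the $i$-th factor, and $\lm(D)$ determines $o_i$, $r_i$, $d_i$ and $h_i$.

Let $u_i$ and $v_i$ be the numbers of points of $D$ on the northern and southern rays of $\ell_i$, with $u_0=v_0=0$. They are determined recursively by
\[
u_i+v_i=2o_i+r_i+d_i+h_i,\qquad u_i-v_i=u_{i-1}-v_{i-1}+2(r_i-d_i).
\]
We also know the number of through arcs in each strip, which is zero for $S_{n+1}$. The remaining points on its western wall belong to closing arcs, so we know the number of closing arcs too.

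There is now only one way to draw each strip without crossings. The opening arcs are nested and use the points of the eastern wall nearest to the puncture on either side. The closing arcs do the same on the western wall. The through arcs join the remaining points in order. This determines $D$ up to isotopy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:generate} and~\ref{prop:Phi}, the algebra morphism $\Phi$ sends $s_A$ to $-\Lambda_A$ and has image $\AW{n}$. Let $x$ be a non-zero linear combination of pairwise non-isotopic multicurves. Among those which occur in $x$, choose $D$ with $\deg\lm(D)$ maximal. By Theorem~\ref{thm:leading}, the monomial $\lm(D)$ appears in $\Phi(D)$ and in the image of no other multicurve occurring in $x$. Hence $\Phi(x)\neq0$, and $\Phi$ is injective.
\end{proof}

\begin{rmk}\label{rmk:conventions}
The stacking order and the coproduct must be chosen compatibly. With our choices, resolving two crossings gives
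\[
q^{-1}s_{12}s_{23}-qs_{23}s_{12}=(q^{-2}-q^2)s_{13}-\lambda(s_1s_3+s_2s_{123}),
\]
and $\Phi$ turns this into the formula for $\Lambda_{13}$ in \cite[Section~2.2]{CL}. The diagram calculations of \cite{CL} stack links in the opposite order, which gives the opposite algebra. A half-turn of $\Sigma\times[0,1]$ about the line of punctures is an isomorphism between the two skein algebras. So Theorem~\ref{thm:main} also holds for that order, with $s_A$ drawn north of the punctures it omits.
\end{rmk}

\appendix
\section{Generators of the Skein Algebra}\label{app}

In this appendix we prove Proposition~\ref{prop:generate}, which is due to Bullock \cite{Bul}. The argument imitates the classical reduction of traces of words in $\mathrm{SL}_2$ by the Cayley--Hamilton identity \cite{Hor}.

Choose a closed disc containing the points $p_i$ in its interior, and let $*$ be its southernmost point. Let $\mathcal{M}$ be the skein algebra of framed tangles in $\Sigma\times[0,1]$ which consist of closed curves and one strand from $(*,1)$ to $(*,0)$. We map $\Sk$ to $\mathcal{M}$ by drawing links inside the disc and adding the vertical strand at $*$. Joining the two ends by an arc which passes far to the south gives a linear map $\cl\colon\mathcal{M}\to\Sk$, with $\cl(ay)=a\cl(y)$ for $a\in\Sk$.

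A loop $g$ in the punctured disc, based at $*$, defines a strand which follows $g$ while descending steadily. We give it a constant horizontal framing and again call it $g$. This defines a homomorphism from $\pi_1(\Sigma,*)$ to the units of $\mathcal{M}$. If $g$ is a simple loop with underlying curve $\bar g$, then
\begin{equation}\label{eq:CH}
\cl(g)\in R^\times\bar g,\qquad\text{and}\qquad \bar g\in R^\times g+R^\times g^{-1}\ \text{ in }\mathcal{M}.
\end{equation}
Indeed, a change of framing multiplies a tangle by a unit, and $\cl(g)$ is isotopic to $\bar g$ up to framing. For the second claim, let the horizontal curve $\bar g$ pass close to the vertical strand and apply the crossing relation there. The two smoothings descend, go round $\bar g$ in one of the two directions, and descend again. Up to framing they are $g$ and $g^{-1}$.

Let $x_i$ be the loop which goes straight towards $p_i$, circles it clockwise and returns. For $A=\{i_1<\dots<i_m\}$ put $x_A=x_{i_1}\cdots x_{i_m}$. This is represented by a simple loop with underlying curve $s_A$, where $x_\varnothing=1$ and $s_\varnothing=-q-q^{-1}$. By \eqref{eq:CH},
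\begin{equation}\label{eq:inverse}
x_A^{\pm1}\in Rx_A^{\mp1}+Rs_A.
\end{equation}
Each $s_i$ is central in $\mathcal{M}$, as it can be shrunk towards its puncture.

\begin{proof}[Proof of Proposition~\ref{prop:generate}]
Let $\mathcal{A}_i\subseteq\Sk$ be the subalgebra generated by the $s_A$ with $A\subseteq\{i,\dots,n\}$, and put
\[
\mathcal{N}_i=\sum_{A\subseteq\{i,\dots,n\}}\mathcal{A}_i\,x_A=\sum_{A\subseteq\{i,\dots,n\}}\mathcal{A}_i\,x_A^{-1}\subseteq\mathcal{M}.
\]
The two sums agree by \eqref{eq:inverse}. We claim that $\mathcal{N}_ix_i\subseteq\mathcal{N}_i$. Let $A\subseteq\{i,\dots,n\}$. If $i\in A$, then $x_A^{-1}x_i=x_{A\setminus\{i\}}^{-1}$. If $i\notin A$, then
\[
x_A^{-1}x_i\in x_A^{-1}\big(Rx_i^{-1}+Rs_i\big)=Rx_{A\cup\{i\}}^{-1}+Rs_ix_A^{-1}.
\]
This proves the claim.

Now let $A$ be arbitrary, and let $A'$ be the set of its elements smaller than $i$. The element $x_{A'}$ commutes with the generators of $\mathcal{A}_i$, because their projections to $\Sigma$ can be made disjoint. Therefore
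\[
x_Ax_i=x_{A'}\,x_{A\setminus A'}\,x_i\in x_{A'}\mathcal{N}_i\subseteq\mathcal{N}_1.
\]
So $\mathcal{N}_1$ is stable under right multiplication by every $x_i$, and by \eqref{eq:inverse} also by every $x_i^{-1}$. Since it contains $1$, it contains every $g\in\pi_1(\Sigma,*)$.

By \eqref{eq:CH} we have $\cl(\mathcal{N}_1)\subseteq\mathcal{A}_1$, and hence $\bar g\in\mathcal{A}_1$ for every simple loop $g$. Every simple closed curve is isotopic to such a $\bar g$, and a multicurve is the product of its components. Thus $\mathcal{A}_1=\Sk$.
\end{proof}

\end{document}
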